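\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Agol--Storm--Thurston inequality]{A short proof of the Agol--Storm--Thurston volume inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Agol--Storm--Thurston lower bound for the volume of a compact 3-manifold with scalar curvature at least $-6$ and minimal boundary, including the case of equality. Like the original proof, it starts from Perelman's inequality for smooth closed 3-manifolds. The rest of the argument consists of one explicit family of metrics and one linear Neumann problem. It applies without change to mean convex boundary.
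\end{abstract}

\maketitle

\section{Introduction}

In this note, we reprove the main theorem of Agol, Storm and Thurston \cite{AST} using only smooth metrics. Their theorem concerns a compact Riemannian 3-manifold $(X,g)$ with scalar curvature $R(g)\geq -6$ and minimal boundary. It says that $\Vol(X,g)\geq \frac12V_3\|DX\|$, where $DX$ is the double of $X$, and that equality singles out the hyperbolic metrics with totally geodesic boundary. Their estimates for Haken manifolds and for convex cores follow by cutting along least area surfaces. When $\partial X$ is empty the inequality is due to Perelman \cite{P1,P2}. That case is quoted in \cite{AST}, and it is quoted here.

The difficulty is that the doubled metric on $DX$ is in general only Lipschitz. In \cite{AST} it is mollified, following Bray \cite{Bray} and Miao \cite{Miao}. The resulting loss of scalar curvature is controlled through the first eigenfunctions of a family of Schr\"odinger operators, with estimates that must be uniform in the mollification. The case of equality then uses Simon's Ricci flow from $C^0$ initial data \cite{Simon}, together with the rigidity in the monotonicity formula. The recent finite volume version of Jiang and Vargas Pallete \cite{JV} also passes through the Lipschitz double and a flow.

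We use none of these tools. Instead we show that if $g$ is not hyperbolic with geodesic boundary, then a linear perturbation of $g$ has \emph{smaller} volume, scalar curvature $>-6$, and strictly mean convex boundary (proposition \ref{decrease}). For such a metric, the hypersurface $z^2=\rho(x)$ in $X\times\RR$, where $\rho$ is a defining function for $\partial X$, is a smooth model of $DX$ to which Perelman's inequality applies once the $z$ direction is scaled down (proposition \ref{double}). This gives a strict inequality for $g$, so the case of equality needs no separate rigidity argument.

Both steps have classical sources. The idea of realizing the double as a thin hypersurface in $X\times\RR$ is due to Gromov and Lawson \cite[Thm.~5.7]{GL}. Gromov \cite[Sec.~11.4]{Gr18} applies it to arbitrary lower bounds on scalar curvature, and B\"ar and Hanke \cite{BH} prove a much more general deformation theorem. Thus the statement of proposition \ref{double} is essentially known. The Gromov--Lawson hypersurface is the boundary of a tube, which is not $C^2$ and must itself be smoothed. Replacing its semicircular profile by a parabola removes that step, and replaces the curvature estimates by an identity.

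The idea of perturbing a non-Einstein metric and correcting it conformally goes back to Bourguignon (see \cite{KW}). Versions with boundary appear in \cite{Ar}, \cite{CV} and \cite[Sec.~2]{BH}. The closest to ours is the study by Cruz and Santos \cite{CS} of the critical points of volume among metrics with constant scalar curvature and minimal boundary. Here the correction is made to first order only, and is arranged so that the scalar curvature need not be constant. What is new, to our knowledge, is this form of the two steps and the proof obtained by combining them.

Section 2 fixes notation and states the theorem, and section 3 states the results that we quote. Sections 4 and 5 prove the two propositions, and section 6 deduces the theorem. Section 7 comments on the scope of the method.

\section{Definitions and statement of the theorem}

All metrics are smooth up to the boundary. Manifolds need not be connected or orientable. For a closed 3-manifold $M$, we write $\|M\|$ for the Gromov norm, which is half that of the orientation cover if $M$ is not orientable. The constant $V_3$ is the volume of the regular ideal hyperbolic tetrahedron.

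Let $\nu$ be the outward unit normal of $\partial X$ in $(X,g)$. The second fundamental form of $\partial X$ is $A(v,w)=\langle\nabla_v\nu,w\rangle$, and its mean curvature is $H(g)=\tr A$. So the Euclidean unit ball has $H=2$. Our Laplacian is $\Delta=\dv\nabla$. We call $g$ \emph{hyperbolic with geodesic boundary} if it has sectional curvature $-1$ and $A=0$. In dimension three this is the same as
\[
\Ric+2g=0\ \text{ on } X,\qquad A=0\ \text{ on }\partial X.
\]

The following is theorem 7.1 of \cite{AST}, with the hypothesis $H(g)=0$ relaxed to $H(g)\ge0$.

\begin{theorem}\label{main}
Let $(X,g)$ be a compact Riemannian $3$-manifold with $R(g)\geq-6$ and $H(g)\geq0$. Then
\[
\Vol(X,g)\geq\tfrac12V_3\|DX\|,
\]
with equality if and only if $g$ is hyperbolic with geodesic boundary.
\end{theorem}

\section{The closed case and some standard formulae}\label{quoted}

The one deep result that we use concerns smooth metrics on closed manifolds.

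\begin{theorem}\label{closed}
Let $(M,G)$ be a closed Riemannian $3$-manifold.
\begin{enumerate}
\item[(a)] {\rm (Perelman)} If $R(G)\geq-6$, then $\Vol(M,G)\geq V_3\|M\|$.
\item[(b)] {\rm (Gromov, Thurston)} If $G$ is hyperbolic, then $\Vol(M,G)=V_3\|M\|$.
\end{enumerate}
\end{theorem}

For (a), see \cite[Sec.~8]{P2}, \cite[Sec.~93]{KL} and \cite[Sec.~2]{An}. These sources express the bound as the total volume of the hyperbolic pieces of $M$, which equals $V_3\|M\|$ by \cite{Gr82,Soma,Th}. For (b), see \cite[Ch.~6]{Th}. Both statements pass from connected orientable manifolds to all closed manifolds by taking orientation covers and summing over components. We do not assume anything about the case of equality in (a).

We also need three standard facts about a compact Riemannian 3-manifold $(X,g)$.

First, near $\partial X$ write $g=dt^2+\gamma_t$, where $t$ is the distance to $\partial X$ and $\gamma_t$ is a metric on $\partial X$. Let $A_t=-\frac12\partial_t\gamma_t$ and $H_t=\tr_{\gamma_t}A_t$, so that $H_0=H(g)$. The Gauss equation and the Riccati equation $\partial_tH_t=|A_t|^2+\Ric(\partial_t,\partial_t)$ give
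\begin{equation}\label{gauss}
R(g)=R(\gamma_t)+2\,\partial_tH_t-H_t^2-|A_t|^2.
\end{equation}

Second, for a symmetric 2-tensor $h$, let $R'(h)$ and $H'(h)$ be the derivatives of $R(g+sh)$ and $H(g+sh)$ at $s=0$. Then
\begin{align*}
R'(h)&=\dv(\dv h-d\tr h)-\langle\Ric,h\rangle,\\
2H'(h)&=-(\dv h-d\tr h)(\nu)-\dv_{\partial X}Y-\langle A,h\rangle,
\end{align*}
where $Y$ is the vector field on $\partial X$ dual to $h(\nu,\cdot)|_{T\partial X}$ (see \cite[Thm.~1.174]{Besse}, \cite{Ar}, or \cite[(2.1)]{CV}). Taking $h=fg$ gives
\begin{equation}\label{conformal}
R'(fg)=-2\Delta f-R(g)f,\qquad H'(fg)=\partial_\nu f-\tfrac12H(g)f.
\end{equation}
For any $h$, the divergence theorem gives
\begin{equation}\label{total}
\int_XR'(h)+2\int_{\partial X}H'(h)=-\int_X\langle\Ric,h\rangle-\int_{\partial X}\langle A,h\rangle.
\end{equation}

Third, for any constant $c>0$ and any smooth functions $\varphi$ on $X$ and $\psi$ on $\partial X$, the Neumann problem $-\Delta f+cf=\varphi$, $\partial_\nu f=\psi$ has a solution $f\in C^\infty(X)$ \cite[Ch.~5, Sec.~7]{Taylor}.

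\section{Doubling with a lower scalar curvature bound}

This section proves the volume inequality when both curvature hypotheses are strict.

\begin{prop}\label{double}
Let $(X,g)$ be a compact $3$-manifold with $R(g)>-6$ and $H(g)>0$. Then $\Vol(X,g)\geq\frac12V_3\|DX\|$.
\end{prop}

\begin{proof}
Near $\partial X$, the function $H_t$ has a positive lower bound and $R(\gamma_t)-R(g)$ is bounded. So we may fix a collar $C=\partial X\times[0,a]$ thin enough that
\begin{equation}\label{thin}
H_t\geq2a\,|R(\gamma_t)-R(g)|\quad\text{on }C.
\end{equation}
Choose a smooth function $\rho$ on $X$ which equals $t$ on $C$ and is positive in the interior of $X$. Set
\[
M=\{(x,z)\in X\times\RR:\ z^2=\rho(x)\},
\]
and for $0<\e\leq a$ let $G_\e$ be the restriction of $g+4\e\,dz^2$ to $M$.

The set $M$ is the union of the two graphs $z=\pm\sqrt\rho$, which meet along $\partial X$. Hence it is homeomorphic to $DX$. Over $C$ it is the graph $t=z^2$, parametrized by $(y,z)\in\partial X\times[-\sqrt a,\sqrt a]$, and there $G_\e=4(z^2+\e)\,dz^2+\gamma_{z^2}$. Thus $(M,G_\e)$ is a smooth closed Riemannian manifold.

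Identify each of the sheets $\{z>0\}$ and $\{z<0\}$ with the interior of $X$. On each sheet,
\begin{equation}\label{sheet}
G_\e=g+\e\,\frac{d\rho^2}{\rho}.
\end{equation}
Since $\rho^{-1/2}$ is integrable, dominated convergence gives
\begin{equation}\label{volume}
\Vol(M,G_\e)=2\int_X\sqrt{1+\e|d\rho|^2/\rho}\ \longrightarrow\ 2\Vol(X,g)\quad\text{as }\e\to0.
\end{equation}

We claim that $R(G_\e)>-6$ for small $\e$. On the closure of $X-C$, equation \eqref{sheet} shows that $G_\e\to g$ smoothly, so the claim holds there. For $0<t\le a$ we have
\[
G_\e=\frac{dt^2}{w}+\gamma_t,\qquad w=\frac{t}{t+\e}.
\]
Apply \eqref{gauss} to this metric, using arclength in place of $t$. The level metrics $\gamma_t$ are unchanged, while $\partial_t$, $A_t$ and $H_t$ are each multiplied by $\sqrt w$. Therefore
\begin{align*}
R(G_\e)&=R(\gamma_t)+2\sqrt w\,\partial_t(\sqrt w\,H_t)-wH_t^2-w|A_t|^2\\
&=wR(g)+(1-w)R(\gamma_t)+(\partial_tw)H_t.
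\end{align*}
Since $1-w=\e/(t+\e)$ and $\partial_tw=\e/(t+\e)^2$, this reads
\begin{equation}\label{identity}
R(G_\e)=R(g)+\frac{\e}{t+\e}\left(R(\gamma_t)-R(g)+\frac{H_t}{t+\e}\right).
\end{equation}
As $t+\e\leq2a$, the expression in parentheses is nonnegative by \eqref{thin}. So $R(G_\e)\geq R(g)>-6$ for $0<t\leq a$, and by continuity also at $t=0$. This proves the claim.

Theorem \ref{closed}(a) now gives $\Vol(M,G_\e)\geq V_3\|DX\|$ for small $\e$, and the proposition follows from \eqref{volume}.
\end{proof}

{\bf Remark:} One may test \eqref{identity} on the exterior of a Euclidean ball of radius $\e$. With $r=t+\e$ we have $R(\gamma_t)=2/r^2$ and $H_t=-2/r$, so the formula gives $R(G_\e)=0$. Indeed, $M$ is then Flamm's paraboloid and $G_\e$ is the Schwarzschild metric of mass $\e/2$. The device of changing only the coefficient of $dt^2$ is familiar from Bartnik's quasi-spherical metrics \cite{Bartnik}.

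\section{Decreasing the volume}

We now show that, outside the model case, both curvature hypotheses can be made strict while the volume goes down.

\begin{prop}\label{decrease}
Let $(X,g)$ be a compact $3$-manifold with $R(g)\geq-6$ and $H(g)\geq0$. If $g$ is not hyperbolic with geodesic boundary, then $X$ has a metric $\hat g$ with
\[
R(\hat g)>-6,\qquad H(\hat g)>0,\qquad\Vol(X,\hat g)<\Vol(X,g).
\]
\end{prop}

\begin{proof}
Consider the linear functional on smooth symmetric 2-tensors
\[
L(h)=\int_X\langle\Ric+2g,h\rangle+\int_{\partial X}\langle A,h\rangle.
\]
If $L$ were zero, then tensors supported in the interior would show that $\Ric+2g=0$, and then arbitrary tensors would show that $A=0$. This is excluded by hypothesis. So $L$ takes every real value, and we may choose $h$ with
\begin{equation}\label{choice}
L(h)+\Vol(X,g)+2\Area(\partial X,g)<0.
\end{equation}
Let $f$ solve the Neumann problem
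\begin{equation}\label{neumann}
-2\Delta f+6f=1-R'(h)\ \text{ on }X,\qquad\partial_\nu f=1-H'(h)\ \text{ on }\partial X,
\end{equation}
and put $g_s=g+s(h+fg)$. We show that $\hat g=g_s$ works for small $s>0$.

By \eqref{conformal} and \eqref{neumann},
\[
R'(h+fg)=1-(R(g)+6)f,\qquad H'(h+fg)=1-\tfrac12H(g)f.
\]
Hence
\begin{align*}
R(g_s)+6&=(1-sf)\,(R(g)+6)+s+O(s^2),\\
H(g_s)&=(1-\tfrac12sf)\,H(g)+s+O(s^2),
\end{align*}
where the errors are uniform because $X$ is compact. For small $s>0$ the first term on each right hand side is nonnegative, so $R(g_s)>-6$ and $H(g_s)>0$.

For the volume, integrate \eqref{neumann} and then use \eqref{total}:
\begin{align*}
4\,\frac{d}{ds}\Big|_{s=0}\Vol(X,g_s)&=\int_X2\tr h+\int_X6f\\
&=\int_X2\tr h+\int_X\bigl(1-R'(h)\bigr)+2\int_{\partial X}\bigl(1-H'(h)\bigr)\\
&=L(h)+\Vol(X,g)+2\Area(\partial X,g).
\end{align*}
This is negative by \eqref{choice}.
\end{proof}

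{\bf Remark:} The linearization \eqref{conformal} has the coefficient $-R(g)$ where \eqref{neumann} has $6$, and it has a further boundary term in $H(g)$. Our choice makes \eqref{neumann} solvable for every $g$. The discrepancies are multiples of $R(g)+6$ and $H(g)$, so they only rescale quantities which are already nonnegative. This is why the scalar curvature, the traceless Ricci tensor and the second fundamental form need not be treated one at a time.

\section{Main inequality}

\begin{proof}[Proof of theorem \ref{main}]
Suppose that $g$ is hyperbolic with geodesic boundary. Near $\partial X$ we have $g=dt^2+\cosh^2(t)\,\gamma_0$, which is even in $t$. So $g$ doubles to a smooth hyperbolic metric on $DX$, and theorem \ref{closed}(b) gives $2\Vol(X,g)=V_3\|DX\|$.

Otherwise, take $\hat g$ from proposition \ref{decrease} and apply proposition \ref{double} to it:
\[
\Vol(X,g)>\Vol(X,\hat g)\geq\tfrac12V_3\|DX\|.\qedhere
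\]
\end{proof}

\section{Conclusion}

Agol, Storm and Thurston ask whether their theorem can be proved without the Ricci flow. We have not done this. In the generality of theorem \ref{main} it would require a new proof of theorem \ref{closed}(a), which is the inequality for $\partial X=\emptyset$. The argument above shows that the flow is needed nowhere else, neither for the boundary nor for the case of equality.

Two further matters in \cite{AST} lie outside their main theorem and are not treated here. One is the gluing of two different manifolds along isometric boundaries, which is used for the Agol--Dunfield drilling estimate. Our hypersurface $M$ depends on the symmetry of the double. The other is their conjectured extension to complete manifolds of finite volume with noncompact minimal boundary. We use compactness in theorem \ref{closed}, in solving \eqref{neumann}, and in choosing $a$, $\e$ and $s$. It would be interesting to know whether \eqref{identity} remains useful when $\e$ is allowed to decay along the ends.

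\end{document}
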